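\documentclass[11pt,a4paper,abstract=true,headings=small]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\drm}{\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of unique continuation at low energies under a lower Ricci curvature bound}
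\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the unique continuation estimate of Rose and Tautenhahn for Schr\"odinger operators and relatively dense sets on manifolds with Ricci curvature bounded below. The proof contracts the manifold along geodesics into the relatively dense set, and curvature enters only through Bishop's inequality for the Jacobian of the exponential map. We recover the whole energy range of the original estimate and remove the logarithmic loss from its constant.
\end{abstract}

\section{Introduction and main result}
Consider a Schr\"odinger operator $H$ on a complete Riemannian manifold $M$ and a measurable set $S\subset M$. A quantitative unique continuation estimate says that $S$ carries a fixed share of the mass of every state of bounded energy:
\begin{equation}\label{UCP}
\Vert f\Vert_{L^2(S)}^2\geq\kappa\,\Vert f\Vert_{L^2(M)}^2,\qquad f\in\Ran\chi_{(-\infty,E_0]}(H).
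\end{equation}
One would like $E_0$ and $\kappa$ to be large and to depend on as little geometric information as possible.
\par
For the Laplacian on $\R^n$ and thick sets $S$, such estimates go back to Logvinenko and Sereda \cite{LogvinenkoS-74}. For manifolds of bounded sectional curvature we refer to \cite{DeleporteLR-26}. If only small $E_0$ are of interest, little regularity is required. Stollmann and Stolz \cite{StollmannS-21} treated elliptic operators with measurable coefficients on convex subsets of $\R^n$, and Rose and Tautenhahn \cite{RoseT-23} extended their method to manifolds with a lower Ricci bound. Both papers first bound the Dirichlet Laplacian on a perforated space from below, and then compare it with a Schr\"odinger operator at large coupling by means of Brownian motion. On a manifold, this comparison rests on exit time estimates and Gaussian heat kernel bounds.
\par
Simpler approaches have since been found by B\"ottcher, Stollmann and Tautenhahn \cite{BoettcherST-26} in $\R^n$, and by Lenz and Stollmann \cite{LenzS-26} in a general framework that includes manifolds and allows for thick sets. Under a Ricci bound, the argument of \cite{LenzS-26} combines volume doubling, a covering with bounded overlap, Buser's Poincar\'e inequality on balls \cite{Buser-82}, and a selection of the balls on which $f$ has small energy. Its energy threshold is proportional to the volume fraction of $S$, see \cite[Theorem~1.5]{LenzS-26}. For Euclidean balls of radius $\rho$ with spacing $R$, the threshold is thus of order $\rho^n/R^{n+2}$, whereas \cite{StollmannS-21,RoseT-23} reach the larger order $\rho^{n-2}/R^n$.
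\par
The proof given here reaches the larger threshold in about a page. It uses no heat kernel, no Poincar\'e inequality on balls, and no bound on the overlap of a covering.
\par
The setting is that of \cite{RoseT-23}. Throughout, $M$ is a connected complete Riemannian manifold of dimension $n$ without boundary, $d$ is its distance, $B_r(x)$ is the open ball of radius $r$ about $x$, and $\Vert\cdot\Vert$ is the norm of $L^2(M)$. For $0<\rho<R$, a measurable set $S\subset M$ is \emph{$(R,\rho)$-relatively dense} if for each $x\in M$ there is a point $p$ with $B_\rho(p)\subset S\cap B_R(x)$.

We write $\cE(f)=\Vert\nabla f\Vert^2$, $f\in W^{1,2}(M)$, for the form of the Laplacian $\Delta\geq0$. Let $\cV_+$ and $\cV_-$ be non-negative quadratic forms in $L^2(M)$. We require that $\cE+\cV_+$ is densely defined and closed, that its domain is contained in that of $\cV_-$, and that
\begin{equation}\label{eq:relative}
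\cV_-(f)\leq a(\cE+\cV_+)(f)+b\Vert f\Vert^2,\qquad f\in\dom(\cE+\cV_+),
\end{equation}
for some $a\in(0,1)$ and $b\geq0$. Then $\cH=\cE+\cV_+-\cV_-$ is closed and bounded below on $\dom(\cE+\cV_+)$, and $H$ denotes the associated self-adjoint operator \cite[Chapter~VI]{Kato}. The result to be proved is the following.

\begin{theorem}[{cf.\ \cite[Theorem~1.1]{RoseT-23}}]\label{thm:intro}
Given $n\geq3$, $K\in\R$ and $0<\rho<R$, one can find $\kappa=\kappa(K,R,\rho,n)>0$ and $E_0=E_0(K,R,\rho,n,a,b)$, with $E_0>0$ for small $b$, that have the following property. If $M$ has dimension $n$ and $\Ric\geq K$, and if $S\subset M$ is $(R,\rho)$-relatively dense, then
\[
\chi_I(H)\Eins_S\chi_I(H)\geq\kappa\,\chi_I(H)
\]
for every Borel set $I\subset(-\infty,E_0]$.
\end{theorem}

Explicit constants are given in Theorem~\ref{thm:explicit}. For $K\geq0$, for example, we may take
\[
\kappa=\frac14\Bigl(\frac\rho R\Bigr)^n
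\qquad\text{and}\qquad
E_0=(1-a)\,\frac{(n-2)^2}{16}\,\frac{\rho^{n-2}}{R^n}-b .
\]

\begin{remark}
\begin{enumerate}[(i)]
\item In \cite{RoseT-23} the set $S$ is also assumed to be proper, which means that $\diam M>3R$. We do not need this.
\item The order $(\rho/R)^n$ of $\kappa$ is optimal for $K=0$. To see this, take a cubic flat torus of diameter $R/2$, a single ball $S$ of radius $\rho\leq R/2$, $H=\Delta$, and $f=1$ in \eqref{UCP}.
\end{enumerate}
\end{remark}

For the proof we choose $\rho$-balls in $S$ and move each point towards the nearest of their centres, shrinking its distance by a factor $t$. At $t=\rho/R$ the point lies in $S$. Composition with this contraction increases $L^2$-norms by at most a constant times $t^{-n/2}$. The fundamental theorem of calculus in $t$ therefore bounds $\Vert f\Vert$ in terms of $\Vert\Eins_Sf\Vert$ and $\Vert\nabla f\Vert$, and at low energy the gradient term can be absorbed.
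\par
The individual ingredients are known. Vorono\"{\i} cells and integration along rays are used for the Dirichlet bounds in \cite{StollmannS-21,RoseT-23}, and we take the star-shapedness of the cells from \cite[Section~3]{RoseT-23}. The estimate for the contraction towards one point is a form of the measure contraction property \cite{Ohta-07,Sturm-06}, and it also underlies the segment inequality of \cite{CheegerC-96}. Applying Minkowski's inequality to an integral of dilations is a classical way to prove Hardy's inequality, see \cite{KufnerMP-06}. A function on a Euclidean ball is compared with its dilate in, e.g., \cite[Lemma~2.5]{Heida-20}. The absorption step is the observation of \cite{BoutetdeMonvelLS-11}, with the potentials handled as in \cite[Lemma~2.3]{RoseT-23}. The simplification comes from integrating along rays for functions that need not vanish on $S$ and keeping the endpoint term. This makes the large coupling limit unnecessary.
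\par
Section~\ref{section:contraction} contains the contraction argument. In Section~\ref{section:ucp} we deduce the theorem and check that our constants cover those of \cite{RoseT-23}.

\section{A norm estimate for relatively dense sets by geodesic contraction}\label{section:contraction}
Put $k=\sqrt{\max\{-K,0\}}$. From now on we assume only that
\begin{equation}\label{eq:ricci}
\Ric\geq-(n-1)k^2 .
\end{equation}
This follows from $\Ric\geq K$, and also from the other common normalization $\Ric\geq(n-1)K$. Let
\[
\Theta(r)=\Bigl(\frac{\sinh(kr)}{kr}\Bigr)^{n-1},
\]
with $\Theta(r)=1$ if $kr=0$.

We recall two textbook facts, see \cite[Sections~III.2--III.4]{Chavel-06}. For $p\in M$, let $U_p$ be the set of all $v\in T_pM$ such that the geodesic $t\mapsto\exp_p(tv)$ is minimizing on $[0,T]$ for some $T>1$. First, $U_p$ is open and star-shaped about $0$, and $\exp_p$ maps it diffeomorphically onto the complement of a null set, the cut locus of $p$. Let $J_p>0$ be the Jacobian of this diffeomorphism. Second, Bishop's inequality states that, under \eqref{eq:ricci}, the function $t\mapsto J_p(tv)/\Theta(t|v|)$ is non-increasing on $(0,1]$ for each $v\in U_p$. Since $1\leq\Theta\leq\Theta(R)$ on $[0,R]$, it follows that
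\begin{equation}\label{eq:bishop}
J_p(v)\leq\Theta(R)\,J_p(tv),\qquad v\in U_p,\quad|v|<R,\quad0<t\leq1 .
\end{equation}

\begin{proposition}\label{prop:main}
Assume $n\geq3$ and \eqref{eq:ricci}, and let $S\subset M$ be $(R,\rho)$-relatively dense. Then every $f\in W^{1,2}(M)$ satisfies
\begin{equation}\label{eq:main}
\sqrt\gamma\,\Vert f\Vert\leq\Vert\Eins_Sf\Vert+\frac{2\rho}{n-2}\,\Vert\nabla f\Vert,
\qquad\text{where}\quad\gamma=\frac1{\Theta(R)}\Bigl(\frac\rho R\Bigr)^n .
\end{equation}
\end{proposition}

\begin{proof}
As $M$ is complete, $C_{\mathrm c}^\infty(M)$ is dense in $W^{1,2}(M)$, see \cite{Hebey-96}. So let $f\in C_{\mathrm c}^\infty(M)$. By relative density, the balls $B_R(p)$ with $B_\rho(p)\subset S$ cover $M$. Choose finitely many of them such that
\[
\supp f\subset\Omega:=B_R(p_1)\cup\dots\cup B_R(p_N).
\]
Let $G_i$ be the set of all $x\in\Omega$ for which $p_i$ is the nearest of the points $p_1,\dots,p_N$, where ties go to the smallest index. These Borel sets partition $\Omega$, and $G_i\subset B_R(p_i)$.

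If $y$ lies on a minimizing geodesic from $p_i$ to $x\in G_i$, then $y\in B_R(p_i)$, and
\[
d(y,p_j)-d(y,p_i)\geq d(x,p_j)-d(x,y)-d(y,p_i)=d(x,p_j)-d(x,p_i).
\]
The right-hand side is non-negative for all $j$ and positive for $j<i$, so $y\in G_i$. Hence the set $W_i:=U_{p_i}\cap\exp_{p_i}^{-1}(G_i)$ satisfies $tW_i\subset W_i$ for $0<t\leq1$, and its elements have length less than $R$.

Almost every $x\in\Omega$ has a unique representation $x=\exp_{p_i}(v)$ with $v\in W_i$, and we set $\Phi_t(x)=\exp_{p_i}(tv)$. For $u\in L^2(M)$, inequality \eqref{eq:bishop} and the substitution $w=tv$ give
\begin{align*}
\int_{G_i}|u\circ\Phi_t|^2\dvol
&=\int_{W_i}|u(\exp_{p_i}(tv))|^2J_{p_i}(v)\,\drm v\\
&\leq\frac{\Theta(R)}{t^n}\int_{tW_i}|u(\exp_{p_i}(w))|^2J_{p_i}(w)\,\drm w
\leq\frac{\Theta(R)}{t^n}\int_{G_i}|u|^2\dvol .
\end{align*}
Summing over $i$, we obtain
\begin{equation}\label{eq:contraction}
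\Vert u\circ\Phi_t\Vert_{L^2(\Omega)}\leq\sqrt{\Theta(R)}\;t^{-n/2}\,\Vert u\Vert,\qquad0<t\leq1 .
\end{equation}

Now let $\tau=\rho/R$. The geodesic $t\mapsto\Phi_t(x)$ runs from $p_i$ to $x$ with speed less than $R$. Thus $\Phi_\tau(x)\in B_\rho(p_i)\subset S$, and
\[
|f(x)|\leq|\Eins_Sf|(\Phi_\tau(x))+R\int_\tau^1|\nabla f|(\Phi_t(x))\,\drm t .
\]
We take norms in $L^2(\Omega)$ and apply Minkowski's integral inequality and \eqref{eq:contraction}:
\[
\Vert f\Vert\leq\sqrt{\Theta(R)}\,\Bigl(\tau^{-n/2}\,\Vert\Eins_Sf\Vert+R\int_\tau^1t^{-n/2}\,\drm t\;\Vert\nabla f\Vert\Bigr).
\]
Since $R\int_\tau^\infty t^{-n/2}\,\drm t=\frac{2\rho}{n-2}\,\tau^{-n/2}$, this proves \eqref{eq:main}.
\end{proof}

\begin{remark}
The assumption $n\geq3$ was used only in the last line. In any dimension, \eqref{eq:main} holds with $\int_1^{R/\rho}s^{-n/2}\,\drm s$ in place of $2/(n-2)$.
\end{remark}

\section{The unique continuation estimate and its constants}\label{section:ucp}
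The next theorem is Theorem~\ref{thm:intro} with explicit constants.

\begin{theorem}\label{thm:explicit}
Assume $n\geq3$ and \eqref{eq:ricci}, and let $S\subset M$ be $(R,\rho)$-relatively dense. For $\epsilon\in(0,1)$ and $\gamma$ as in \eqref{eq:main}, set
\[
\Lambda=\frac{(n-2)^2}{4\rho^2}\,\gamma,\qquad E_0=\epsilon(1-a)\Lambda-b,\qquad\kappa=(1-\sqrt\epsilon)^2\,\gamma .
\]
Then $\chi_I(H)\Eins_S\chi_I(H)\geq\kappa\,\chi_I(H)$ for every Borel set $I\subset(-\infty,E_0]$.
\end{theorem}

\begin{proof}
Let $f\in\Ran\chi_I(H)$. Since $H$ is bounded below, $f\in\dom(H)\subset W^{1,2}(M)$. By \eqref{eq:relative}, $\cV_+\geq0$ and the spectral theorem,
\[
(1-a)\Vert\nabla f\Vert^2-b\Vert f\Vert^2\leq\cH(f)\leq E_0\Vert f\Vert^2 .
\]
Hence $\Vert\nabla f\Vert^2\leq\epsilon\Lambda\Vert f\Vert^2$, and \eqref{eq:main} gives $\sqrt\gamma\,\Vert f\Vert\leq\Vert\Eins_Sf\Vert+\sqrt{\epsilon\gamma}\,\Vert f\Vert$. Thus $\Vert\Eins_Sf\Vert^2\geq\kappa\Vert f\Vert^2$, which is the assertion.
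\end{proof}

This completes the proof of the main theorem. The rest of the section compares it with the explicit version in \cite[Theorem~5.1]{RoseT-23}, which is written in terms of model spaces.

Let $\sn_K$ be the solution of $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$, let $\omega_{n-1}$ be the area of the unit sphere in $\R^n$, and put
\[
\Vol_K(r)=\omega_{n-1}\int_0^r\sn_K(s)^{n-1}\,\drm s,\qquad
\tilde\rho=\rho\wedge\frac{3R}{16},\qquad
Q=\frac{(\sn_K(\tilde\rho/8)\wedge\sn_K(3R))^{n-2}}{\Vol_K(3R)} .
\]
For $K>0$ the definition of $Q$ presupposes that $3R$ is at most the diameter $\pi/\sqrt K$ of the model sphere. If $\Ric\geq(n-1)K$, which is what comparison with this sphere requires, then this holds for proper $S$ by the Bonnet--Myers theorem. For $\epsilon\in(0,1/2)$, the constants obtained in \cite[Section~5]{RoseT-23} have the form
\begin{equation}\label{eq:RT}
E_0^{\mathrm{RT}}=\epsilon(1-a)C_nQ-b,\qquad
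\kappa^{\mathrm{RT}}=\frac{C_n'\,\epsilon\,\tilde\rho^2Q}{(1+L)^2}.
\end{equation}
Here $C_n\leq(n-2)\omega_{n-1}$ is the constant produced by the proof of \cite[Lemma~4.1]{RoseT-23}, $C_n'>0$ is an unspecified dimensional constant, and $L\geq0$ collects a logarithm and curvature terms.

\begin{lemma}\label{lemma:comparison}
Let $n\geq3$, and assume $3R\leq\pi/\sqrt K$ if $K>0$. Then $\gamma\geq4\omega_{n-1}\rho^2Q$.
\end{lemma}

\begin{proof}
Let $K\leq0$ and $c=\cosh(kR)\geq1$. Then $\sn_K(\tilde\rho/8)\leq c\rho/8$, and on $[2R,3R]$ we have $\sn_K\geq\sn_K(2R)=2c\sn_K(R)$. Therefore
\[
\omega_{n-1}\rho^2Q\leq\frac{\rho^2(c\rho/8)^{n-2}}{R\,(2c\sn_K(R))^{n-1}}\leq\frac{\rho^n}{4R\sn_K(R)^{n-1}}=\frac\gamma4 .
\]
Let $K>0$. Then $\sn_K(\tilde\rho/8)\leq\rho/8$, and $\sqrt KR\leq\pi/3$ implies $\sn_K\geq\sn_K(R)\geq3R/4$ on $[R,2R]$. Therefore
\[
\omega_{n-1}\rho^2Q\leq\frac{\rho^2(\rho/8)^{n-2}}{R\,(3R/4)^{n-1}}=\frac43\,6^{2-n}\,\gamma\leq\frac\gamma4 .\qedhere
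\]
\end{proof}

For $\epsilon<1/2$, the lemma yields
\[
\Lambda\geq(n-2)^2\omega_{n-1}Q\geq C_nQ
\qquad\text{and}\qquad
\kappa\geq\frac\gamma{12}\geq\frac{\omega_{n-1}}3\,\rho^2Q .
\]
Hence $E_0\geq E_0^{\mathrm{RT}}$, and $\kappa\geq\kappa^{\mathrm{RT}}$ with $C_n'=\omega_{n-1}/3$, even if the factors $\epsilon$ and $(1+L)^{-2}$ are dropped from $\kappa^{\mathrm{RT}}$.

\begin{remark}
The factor $C_n$ in \eqref{eq:RT} is present in the proof of \cite[Theorem~5.1]{RoseT-23}, but not in the displayed statement of that theorem. It cannot be omitted in high dimensions.

Indeed, let $M=\R^n$, $K=0$, $R=1$, $\rho=1/8$, $S=\R^n\setminus B_{1/2}(0)$ and $H=\Delta+\beta\Eins_S$ with $\beta>0$, so that $a=1/2$ and $b=0$ are admissible. The complement of $S$ contains an open cube of side $n^{-1/2}$, whence $\inf\sigma(H)\leq\pi^2n^2$ for all $\beta$. On the other hand, $Q=64^{2-n}3^{-n}n/\omega_{n-1}$ grows faster than exponentially in $n$. For fixed $\epsilon$ and large $n$, the spectral subspace up to $E=\epsilon Q/2$ is thus non-trivial for all $\beta$. Its elements satisfy $\Vert\Eins_Sf\Vert^2\leq(E/\beta)\Vert f\Vert^2$, which rules out any $\kappa>0$ independent of $\beta$.
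\end{remark}

\end{document}
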